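\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Levinson theorem for Dirac particles in an arbitrary integrable potential in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dirac particles on a line are considered in an electrostatic potential which is only assumed to be integrable and to have finitely many bound states. The phase shifts may then be unbounded at zero momentum. Nevertheless, their logarithmic means determine the number of bound states. For a symmetric potential and parity $p=\pm1$, every limit point of the means at the two thresholds satisfies
$$\left[\frac{\bar\eta_p(\mu)}{\pi}-N_p+\frac p4\right]^2+\left[\frac{\bar\eta_p(-\mu)}{\pi}-\tilde N_p-\frac p4\right]^2\le\frac18,
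\qquad N_p+\tilde N_p=n_p,$$
with integers $N_p,\tilde N_p$. These discs are disjoint, and every point of the disc occurs. The known theorem for cutoff potentials corresponds to four points of the boundary. A counterpart for asymmetric potentials is also proved.
\end{abstract}

\section{Introduction}

Levinson's theorem \cite{Lev} reads the number $n$ of bound states off the scattering phase at zero momentum. For an $s$ wave in a rapidly decreasing potential it gives $\delta(0)=n\pi$, with an extra $\pi/2$ when a half-bound state is present \cite{New}. The Schr\"odinger equation on the line was treated in Ref.~\cite{Bar}. For a Dirac particle of mass $\mu$ both thresholds $E=\pm\mu$ take part \cite{MaNi}. In one dimension, for a symmetric potential $V$ vanishing outside a bounded interval, Lin \cite{Lin} obtained
\begin{equation}\label{lin}
\eta_p(\mu)+\eta_p(-\mu)+p\,\frac\pi2\,[\sin^2\eta_p(\mu)-\sin^2\eta_p(-\mu)]=n_p\pi .
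\end{equation}
Here $p=\pm1$ is the parity, and $n_p$ counts the bound states of that parity. Statements for each threshold separately were given in Refs.~\cite{Pol,CD}, and point interactions were treated in Ref.~\cite{PR}. Rigorous Levinson theorems for Dirac operators are available under the first moment condition $\int(1+|x|)|V|\,dx<\infty$ \cite{Cle,Kla}.

Beyond the first moment, the results known to us prescribe the form of the tail. An inverse-square tail changes the threshold phase by a computable amount \cite{Ma,DM,JNW}, and a slower power makes it diverge \cite{Yaf}. For the Schr\"odinger equation some knowledge of the tail is indispensable. A tail $l(l+1)/x^2$ lowers $\delta(0)$ by $l\pi/2$, and so can conceal any number of bound states. Reference \cite{Lin} ends with the expectation that Eq.~(\ref{lin}) persists for short-range potentials, provided that the scattering solutions have the free asymptotic form and the bound states are finite in number.

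In this paper we find what is true for all such potentials, taking ``short-range'' to mean integrable. Our only assumptions are
\begin{equation}\label{hyp}
V \text{ is real},\qquad \int_{-\infty}^{\infty}|V|\,dx<\infty,\qquad \text{there are finitely many bound states.}
\end{equation}
No rate of decrease, sign or asymptotic form is imposed. The threshold limits of the phase shifts need not exist in this class, so we use the logarithmic means
\begin{equation}\label{mean}
\bar\eta_p(\pm\mu)=\frac1\ell\int_{k_1}^{k_2}\eta_p(\pm E_k)\,\frac{dk}k,\qquad \ell=\ln\frac{k_2}{k_1},\qquad E_k=\sqrt{k^2+\mu^2}.
\end{equation}
When an ordinary limit exists, the mean tends to it as $k_1\to0$ with $k_2$ fixed. We prove the following.

\medskip\noindent
{\bf (A)} {\it Let $V$ be symmetric and satisfy (\ref{hyp}). There are integers $N_p,\tilde N_p$ with $N_p+\tilde N_p=n_p$, and constants $k_0,C>0$, such that
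\begin{equation}\label{disc}
\left[\frac{\bar\eta_p(\mu)}{\pi}-N_p+\frac p4\right]^2+\left[\frac{\bar\eta_p(-\mu)}{\pi}-\tilde N_p-\frac p4\right]^2\le\frac18+\frac C\ell
\end{equation}
whenever $0<k_1<k_2\le k_0$ and $\ell\ge1$. Hence, for all sufficiently large $\ell$,
\begin{equation}\label{round}
n_p=\operatorname{nint}\left[\frac{\bar\eta_p(\mu)}{\pi}+\frac p4\right]+\operatorname{nint}\left[\frac{\bar\eta_p(-\mu)}{\pi}-\frac p4\right],
\end{equation}
where {\rm nint} is the nearest integer.}

\medskip\noindent
{\bf (B)} {\it Let $V$ satisfy (\ref{hyp}), with no symmetry, and have $n$ bound states. Let $\Theta(\pm E_k)$ be the phase of the transmission amplitude. There are integers $N,\tilde N$ with $N+\tilde N=n$ and the following property. As $k_1\to0$ with $k_2$ fixed, the quantities $\tau=N-\bar\Theta(\mu)/\pi$ and $\tilde\tau=\tilde N-\bar\Theta(-\mu)/\pi$ stay bounded, and each limit point satisfies
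\begin{equation}\label{quarter}
\tau\ge0,\qquad\tilde\tau\ge0,\qquad\tau^2+\tilde\tau^2\le\frac12 .
\end{equation}
At each limit point, therefore, $n=\lceil\bar\Theta(\mu)/\pi\rceil+\lceil\bar\Theta(-\mu)/\pi\rceil$.}

\medskip
Three further facts show that (A) has the right form. First, a limit on the boundary of the disc forces the tail to be of inverse-square type in the mean. Second, every point of the disc, measured from its centre, is the limit for some potential; in particular, Eq.~(\ref{lin}) fails in the class (\ref{hyp}). Third, the phase shifts themselves can be unbounded at threshold, so the average cannot be omitted.

The reason for these results is relativistic. A tail that repels particles attracts antiparticles, and so it cannot be strong without binding infinitely many states. The idea of playing two band edges against each other is taken from Damanik and Killip \cite{DK}. They studied Schr\"odinger operators for which both $V$ and $-V$ have finitely many bound states, and proved absolute continuity of the positive spectrum. Our Eq.~(\ref{sum}) is a Dirac counterpart of their weighted estimates. What we add is the passage from such an estimate to the phase shifts, and the counting rules that result.

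Section II defines the phase shifts through Jost functions. Section III determines their means near threshold. Statements (A) and (B) are proved in Sec.~IV, and the three further facts in Sec.~V. We put $\hbar=c=1$. The constants $C,c>0$, and those implied by $O(\cdot)$, may depend on $V$, on $\mu$ and on the initial data of the solutions considered, but not on position or energy.

\section{Dirac particles in an integrable potential}

In the representation of Ref.~\cite{Lin}, a stationary solution $\psi=(u,v)$ obeys
\begin{equation}\label{dirac}
u'=-(E+\mu-V)v,\qquad v'=(E-\mu-V)u,
\end{equation}
and consequently
\begin{equation}\label{green}
(\Im u^*v)'=(\Im E)(|u|^2+|v|^2).
\end{equation}
By a bound state we mean a square integrable solution with $E$ in the gap $(-\mu,\mu)$. There are no square integrable solutions with $|E|>\mu$, and Eq.~(\ref{slow}) below excludes them at $E=\pm\mu$.

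Let $\Lambda$ be the $E$ plane cut along $(-\infty,-\mu]$ and $[\mu,\infty)$. On $\Lambda$ put
$$\kappa=\sqrt{\mu^2-E^2},\quad \Re\kappa>0,\qquad z=\frac{\kappa}{\mu+E}.$$
Let $\Lambda^+$ be the closed upper half plane with $[-\mu,\mu]$ removed. Values on its real part are taken from above. At $E=\pm E_k$ we have $\kappa=\mp ik$ and $z=-i\zeta^{\pm1}$, where $\zeta=k/(E_k+\mu)$.

We begin with the half line $x\ge0$. For integrable $V$, the usual Volterra iteration gives the Jost solution
$$f(x,E)=(f_1,f_2)=e^{-\kappa x}[(1,z)+o(1)],\qquad x\to\infty,$$
locally uniformly in $E$. It is analytic in $\Lambda$ and real in the gap. If $V$ is replaced by $gV$, then $f(0,E)$ is jointly continuous in $E\in\Lambda^+$ and $g\in[0,1]$. For every solution $\psi$, the function $e^{-\kappa x}\psi$ is bounded on $x\ge0$.

Let $\psi$ start from $\psi(0)=(\cos\theta_0,\sin\theta_0)$. The constancy of its Wronskian with $f$ gives
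\begin{equation}\label{A}
A_{\theta_0}(E):=\frac{\cos\theta_0\,f_2(0,E)-\sin\theta_0\,f_1(0,E)}{z}=\lim_{x\to\infty}e^{-\kappa x}\left(u-\frac vz\right).
\end{equation}
Even solutions have $\theta_0=0$ and odd ones have $\theta_0=\pi/2$. Their Jost functions are
$$F_+=A_0=f_2(0,E)/z,\qquad F_-=-zA_{\pi/2}=f_1(0,E).$$
Both equal 1 when $V=0$. For symmetric $V$, the zeros of $F_p$ in the gap are the bound states of parity $p$.

By Eq.~(\ref{green}), and by $\Im z<0$ at $E=\pm E_k$, the function $m=-f_2(0,E)/f_1(0,E)$ has positive imaginary part on $\Lambda^+$. Thus $F_\pm$ do not vanish on $\Lambda^+$. Their zeros in the gap are simple, because the real zeros and poles of a Herglotz function such as $m$ are simple.

For a general potential on the line, put $V^>(x)=V(x)$ and $V^<(x)=V(-x)$ for $x\ge0$, and attach the same superscripts to the corresponding functions. The solution that decays at $-\infty$ is $(f_1^<(-x),-f_2^<(-x))$. Its Wronskian with $f^>$ is $2za$, where
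\begin{equation}\label{a}
a=\frac12\left(F_-^<F_+^>+F_+^<F_-^>\right)=-\frac{F_-^<F_-^>}{2z}\,(m^<+m^>).
\end{equation}
The function $a$ does not vanish on $\Lambda^+$, and its zeros in the gap are the bound states. They are simple. Indeed, at such a zero either $F_-^<F_-^>\ne0$ and $m^<+m^>$ has a simple zero, or both $F_-^<$ and $F_-^>$ vanish and $m^<+m^>$ has a simple pole.

Let $G$ be one of $F_+,F_-,a$. Since $\Lambda^+\times[0,1]$ is simply connected, there is a unique continuous branch of $\ln G$ that vanishes at $g=0$. We set
\begin{equation}\label{phase}
\eta_p(\pm E_k)=\mp\Im\ln F_p(\pm E_k),\qquad \Theta(\pm E_k)=\mp\Im\ln a(\pm E_k).
\end{equation}
These are the usual phases. For instance, at $E=E_k$ the even and odd solutions are asymptotically proportional to
$$\big(\cos(kx+\eta_+),\ \zeta\sin(kx+\eta_+)\big),\qquad \big(\sin(kx+\eta_-),\ -\zeta\cos(kx+\eta_-)\big),$$
as one sees by inserting these forms in Eq.~(\ref{A}). Multiples of $\pi$ are fixed by continuity in the coupling constant, which is the convention of Ref.~\cite{Lin}. The transmission amplitude of the wave $e^{ikx}$ is $e^{i\Theta}/|a|$. For symmetric $V$ we have $a=F_+F_-$ and $\Theta=\eta_++\eta_-$.

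Suppose that $G$ has $n$ zeros in the gap, with $n$ finite. Away from them, the boundary value of $\Im\ln G$ on the gap is a multiple of $\pi$. It drops by $\pi$ whenever $E$ increases through a zero. Define integers $N,\tilde N$ by $\Im\ln G=-\pi N$ just below $\mu$, and $\Im\ln G=\pi\tilde N$ just above $-\mu$. Then
\begin{equation}\label{count}
N+\tilde N=n .
\end{equation}
For $G=F_p$ we write $N_p,\tilde N_p$.

Finally, Eq.~(\ref{dirac}) is invariant under
\begin{equation}\label{conj}
(u,v,E,V)\to(v,u,-E,-V).
\end{equation}
This gives $F_p(E;V)=F_{-p}(-E;-V)$ and $a(E;V)=a(-E;-V)$. It follows that $\eta_p(-E_k;V)=\eta_{-p}(E_k;-V)$ and $\tilde N_p(V)=N_{-p}(-V)$, with corresponding relations for $\Theta$ and $\tilde N$. Results at the threshold $\mu$ therefore carry over to $-\mu$.

\section{Solutions and phase shifts near threshold}

For real $E$, write a real solution as $\rho(\cos\theta,\sin\theta)$. Then
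\begin{equation}\label{pruf}
\theta'=E-\mu\cos2\theta-V,\qquad(\ln\rho)'=-\mu\sin2\theta .
\end{equation}
From now on $\rho$ and $\alpha=\theta$ refer to a nontrivial solution at $E=\mu$. Likewise $\tilde\rho$ and $\beta=\theta-\pi/2$ refer to one at $E=-\mu$. Thus
\begin{equation}\label{ab}
\begin{aligned}
\alpha'&=2\mu\sin^2\alpha-V,&\qquad(\ln\rho)'&=-\mu\sin2\alpha,\\
\beta'&=-2\mu\sin^2\beta-V,&(\ln\tilde\rho)'&=\mu\sin2\beta .
\end{aligned}
\end{equation}

We first show that {\it $A_{\theta_0}$ has finitely many zeros in the gap if and only if $\alpha$ is bounded above and $\beta$ is bounded below on $x\ge0$.} This is a form of oscillation theory (cf.\ Ref.~\cite{Tes}). The initial values of $\alpha$ and $\beta$ do not matter, because solutions of the angle equation cannot cross and may be shifted by $\pi$.

For $E$ in the gap, let $\Phi(x,E)$ be the angle of $f$, normalized by $\Phi(\infty,E)=\arctan z$. It is continuous in $E$, and
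$$\partial_E\Phi(0,E)=-|f(0,E)|^{-2}\int_0^\infty|f|^2dx<0 .$$
The zeros of $A_{\theta_0}$ occur where $\Phi(0,E)\in\theta_0+\pi\mathbb Z$. They are therefore finite in number exactly when $\Phi(0,E)$ is bounded.

Suppose that $\Phi(0,E)\ge-C$. For $0<E<\mu$ we have $\Phi'\ge-V$ wherever $\cos2\Phi\le0$. Each descent through an interval $[\pi/4,3\pi/4]+j\pi$ thus uses up at least $\pi/2$ of $\int|V|$. Since $\Phi(\infty,E)<\pi/4$, this gives $\Phi(x,E)\le2\|V\|_1+\pi$ for all $x$. The solution of Eq.~(\ref{pruf}) with $\theta(0)=-C$ lies below $\Phi$. Letting $E\to\mu$ at fixed $x$, we find that $\alpha$ is bounded above.

Conversely, suppose that $\alpha$ is bounded above. Then $\alpha(x)\le\alpha(0)+C$ for all initial values. The right-hand side of the angle equation increases with $E$, so $\Phi(x,E)\le\Phi(0,E)+C$. Letting $x\to\infty$ gives $\Phi(0,E)\ge-C$. The symmetry (\ref{conj}) relates the upper bound on $\Phi(0,E)$ to $\beta$ in the same way, and the criterion is proved.

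On the whole line, Eq.~(\ref{a}) reads
\begin{equation}\label{asin}
2za=|f^<(0)|\,|f^>(0)|\,\sin(\Phi^<+\Phi^>),\qquad \Phi^{\gtrless}=\Phi^{\gtrless}(0,E).
\end{equation}
Both angles decrease with $E$. Hence (\ref{hyp}) implies that both are bounded, and the criterion holds on each half line.

\medskip
We now derive a sum rule for the threshold solutions. The function $\alpha+\int_0^xV$ is nondecreasing and bounded. Hence $\sin^2\alpha$ is integrable, and $\alpha$ tends to a multiple of $\pi$. The same holds for $\beta$. Shifting the angles, which at most changes the signs of the solutions, we arrange that $\alpha,\beta\to0$. Then $\alpha^2$ and $\beta^2$ are integrable. Put
$$h=-2\mu\sin\alpha,\qquad\tilde h=2\mu\sin\beta,\qquad S=2\mu(\beta-\alpha).$$
The potential cancels in the difference of the two angle equations (\ref{ab}), leaving $S'=-h^2-\tilde h^2$. For large $x$ we have $S^2\le3(h^2+\tilde h^2)=-3S'$. So $(1/S)'\ge1/3$ as long as $S>0$, and
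\begin{equation}\label{S}
0\le S(x)=\int_x^\infty(h^2+\tilde h^2)\,dx'\le\frac Cx,\qquad x\ge1 .
\end{equation}
With $y=xh-\frac12$ and $\tilde y=x\tilde h-\frac12$, there is the identity
$$\frac{y^2+\tilde y^2}{x}=\frac1{2x}-(xS)'+(S-h-\tilde h).$$
The last term equals $2\mu\int_\alpha^\beta(1-\cos\theta)\,d\theta=O(\alpha^2+\beta^2)$, and so is integrable. Therefore, uniformly for $1\le X<Y$,
\begin{equation}\label{sum}
\int_X^Y(y^2+\tilde y^2)\,\frac{dx}x=\frac\ell2+O(1),\qquad\ell=\ln\frac YX .
\end{equation}
Let $\nu$ and $\tilde\nu$ be the means of $y$ and $\tilde y$ over $[X,Y]$ with respect to $dx/x$. Equation (\ref{sum}) becomes
\begin{equation}\label{var}
\nu^2+\tilde\nu^2+\Delta=\frac12+O(1/\ell),\qquad
\Delta=\frac1\ell\int_X^Y[(y-\nu)^2+(\tilde y-\tilde\nu)^2]\,\frac{dx}x\ge0 .
\end{equation}
This holds for any pair of solutions, one at $\mu$ and one at $-\mu$.

The numbers $\nu,\tilde\nu$ are growth exponents. Since $(\ln\rho)'=h\cos\alpha=h+O(\alpha^2)$, we have
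\begin{equation}\label{growth}
\ln\frac{\rho(Y)}{\rho(X)}=\left(\frac12+\nu\right)\ell+O(1),
\end{equation}
and likewise for $\tilde\rho$ and $\tilde\nu$. By Eq.~(\ref{var}), $|\nu|\ell\le\ell/\sqrt2+C$. As $1/\sqrt2-1/2<1/4$, it follows that
\begin{equation}\label{slow}
\frac{\rho(X)}{\rho(Y)}\le C\left(\frac YX\right)^{1/4},\qquad\text{and hence}\qquad\int_0^x\rho^2dx'\le Cx\rho(x)^2\quad(x>0).
\end{equation}

We also need a bound for two independent solutions at $E=\mu$. Applying Eq.~(\ref{S}) to each, with the same $\beta$, gives $|\alpha_1-\alpha_2|\le C/x$. Their Wronskian $\rho_1\rho_2\sin(\alpha_2-\alpha_1)$ is a nonzero constant, so
\begin{equation}\label{two}
\rho_1(x)\rho_2(x)\ge cx,\qquad x\ge1 .
\end{equation}

\medskip
We turn to complex energies near $\mu$. Let $E=\sqrt{\mu^2-\kappa^2}$ with $\Re\kappa>0$, and write
$$r=|\kappa|,\qquad R=1/r,\qquad D=r/\Re\kappa\ge1 .$$
Let $\rho$ belong to the solution at $E=\mu$ that starts from $(\cos\theta_0,\sin\theta_0)$. The main estimate is that, for some $k_0<\min(1,\mu)$ and all $r\le k_0$,
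\begin{equation}\label{key}
\big|\ln|A_{\theta_0}(E)|-\ln\rho(R)\big|\le C\ln(2D).
\end{equation}

To prove it, rotate the solution at energy $E$ through the threshold angle $\alpha$:
$$u=P\cos\alpha+zQ\sin\alpha,\qquad v=P\sin\alpha-zQ\cos\alpha .$$
Up to an overall sign, $P(0)=1$ and $Q(0)=0$. By Eq.~(\ref{ab}) the potential drops out, and Eq.~(\ref{dirac}) becomes
\begin{equation}\label{PQ}
P'=wP+(\kappa-\omega)Q,\qquad Q'=\kappa P-wQ,
\end{equation}
where $w=\rho'/\rho=h\cos\alpha$ and $\omega=4\mu z\sin^2\alpha$. Apart from $\omega$, this is equivalent to a Krein system \cite{Den}. Since $\alpha\to0$, Eq.~(\ref{A}) gives
$$|A_{\theta_0}|=\lim_{x\to\infty}|e^{-\kappa x}(P+Q)|.$$
We have $|z|\le r/\mu<1$. The relation $\kappa=2\mu z/(1+z^2)$ then gives $0<\Re z\le(\Re\kappa)/\mu$. Thus
\begin{equation}\label{om}
|\omega|\le4r\sin^2\alpha,\qquad\Re\omega\le4(\Re\kappa)\sin^2\alpha .
\end{equation}

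Consider first the inner region. Put $P=\rho P_1$ and $Q=Q_1/\rho$, so that
$$P_1'=(\kappa-\omega)Q_1/\rho^2,\qquad Q_1'=\kappa\rho^2P_1 .$$
By Eqs.~(\ref{slow}) and (\ref{om}),
$$|Q(x)|\le Crx\,\rho(x)\sup_{[0,x]}|P_1|,\qquad|P_1(x)-1|\le Cr^2x^2\sup_{[0,x]}|P_1| .$$
There is therefore a $\delta\in(0,1)$, independent of $\kappa$, such that
\begin{equation}\label{inner}
|P-\rho|\le\rho/2,\qquad|Q|\le\rho/4\qquad(0\le x\le\delta R).
\end{equation}
Choose $k_0\le\delta$ so small that $4\sin^2\alpha\le1$ for $x\ge\delta/k_0$.

Next, Eqs.~(\ref{PQ}) and (\ref{om}) give
$$(\Re P^*Q)'\ge(\Re\kappa)\left[|P|^2+(1-4\sin^2\alpha)|Q|^2\right].$$
The bracket is positive for $x\le\delta R$ by Eq.~(\ref{inner}). It is nonnegative for $x\ge\delta R$ by the choice of $k_0$. Hence $\Re P^*Q\ge0$ everywhere. It follows that $P+Q\neq0$, and that $t=(P-Q)/(P+Q)$ satisfies $|t|\le1$. From Eq.~(\ref{PQ}),
\begin{align}
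\frac{(P+Q)'}{P+Q}&=\kappa+wt-\frac\omega2(1-t),\label{logd}\\
t'&=-2\kappa t+w(1-t^2)-\frac\omega2(1-t)^2 .\label{ric}
\end{align}
Integrate Eq.~(\ref{logd}) from $\delta R$ to infinity. Using Eq.~(\ref{inner}) and the bound $\int|\omega|\,dx\le C$, we obtain
\begin{equation}\label{outer}
\big|\ln|A_{\theta_0}|-\ln\rho(\delta R)\big|\le C+\int_{\delta R}^\infty|wt|\,dx .
\end{equation}

It remains to bound the integral. By Eq.~(\ref{S}) and the Schwarz inequality, $\int_x^{2x}|w|\le C$ for all $x\ge1$. Therefore $\ln\rho(\delta R)=\ln\rho(R)+O(1)$. For the same reason, the part of the integral up to $X=DR=1/\Re\kappa$ is at most $C\ln(2D)$.

For $x\ge X$, regard Eq.~(\ref{ric}) as the damped linear equation $t'=-2\kappa t+O(|h|)$. Variation of constants and Young's inequality give, with norms in $L^2(X,\infty)$,
$$\|t\|\le\tfrac12X^{1/2}+CX\|h\|\le CX^{1/2},$$
since $\|h\|\le CX^{-1/2}$. Thus $\int_X^\infty|wt|\le\|h\|\,\|t\|\le C$. This proves Eq.~(\ref{key}).

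\medskip
Finally we pass from the modulus to the phase. Let $G$ be $F_p$ or $a$, regarded as a function of $\kappa=re^{-i\varphi}$. The sector $0\le\varphi\le\pi/2$ corresponds to $\Im E\ge0$. Decrease $k_0$ so that $G$ has no zeros with $0<\kappa\le k_0$. Then $\ln G$ is analytic inside the sector $0<r\le k_0$ and continuous up to its sides. Its imaginary part is $-\pi N$ on $\varphi=0$. On $\varphi=\pi/2$ it is $-\eta(E_r)$, where $\eta$ stands for $\eta_p$ or $\Theta$.

Integrating the Cauchy--Riemann equation $r\,\partial_r\ln|G|=-\partial_\varphi\Im\ln G$ over $k_1\le r\le k_2$ and $0\le\varphi\le\pi/2$ gives the Jensen formula
\begin{equation}\label{jensen}
\int_{k_1}^{k_2}[\eta(E_k)-\pi N]\,\frac{dk}k=I(k_2)-I(k_1),\qquad I(r)=\int_0^{\pi/2}\ln|G(re^{-i\varphi})|\,d\varphi .
\end{equation}
The error in Eq.~(\ref{key}) is $C\ln(2/\cos\varphi)$, which is integrable in $\varphi$. Also $|z|/r$ is bounded above and below. For $G=F_p$ we conclude that
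\begin{equation}\label{I}
I(r)=\frac\pi2\left[\ln\rho(1/r)+\frac{1-p}2\ln r\right]+O(1),
\end{equation}
where $\rho$ belongs to the solution of parity $p$ at $E=\mu$.

\section{The Levinson theorem}

Let $V$ be symmetric, and take the solutions of parity $p$ at both thresholds. Put $X=1/k_2$ and $Y=1/k_1$, so that the two meanings of $\ell$ agree. Equations (\ref{jensen}), (\ref{I}) and (\ref{growth}) give the first of the relations
\begin{equation}\label{exact}
\frac{\bar\eta_p(\mu)}\pi=N_p-\frac p4-\frac\nu2+O(1/\ell),\qquad
\frac{\bar\eta_p(-\mu)}\pi=\tilde N_p+\frac p4-\frac{\tilde\nu}2+O(1/\ell).
\end{equation}
The second follows from the symmetry (\ref{conj}), which reverses the parity and turns $\tilde h$ into $h$. For $\ell\ge1$ the numbers $\nu,\tilde\nu$ are bounded. Substitution in Eq.~(\ref{var}) yields
\begin{equation}\label{main}
\left[\frac{\bar\eta_p(\mu)}{\pi}-N_p+\frac p4\right]^2+\left[\frac{\bar\eta_p(-\mu)}{\pi}-\tilde N_p-\frac p4\right]^2=\frac18-\frac\Delta4+O(1/\ell).
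\end{equation}
Since $\Delta\ge0$, this proves Eq.~(\ref{disc}). For large $\ell$ its right-hand side is less than $1/4$, so each bracket is smaller than $1/2$ in modulus. Together with Eq.~(\ref{count}) this gives Eq.~(\ref{round}), and (A) is established. Equations (\ref{exact}) and (\ref{var}) also show that
\begin{equation}\label{defect}
|\bar\eta_p(\mu)+\bar\eta_p(-\mu)-n_p\pi|\le\frac\pi2+O(1/\ell).
\end{equation}

\medskip
We now drop the symmetry and take $G=a$. For small $k_0$, the function $M=m^<+m^>$ has neither zeros nor poles in the half disc $\Re\kappa>0$, $|\kappa|<2k_0$. Its imaginary part has a fixed sign in each of the two quadrants. Hence $\arg M$ is a bounded harmonic function there. The gradient estimate for such functions gives $|d\ln M/d\kappa|\le C/\Re\kappa$ for $r\le k_0$. Integration along an arc gives
$$\big|\ln|M(re^{-i\varphi})|-\ln|M(r)|\big|\le C\ln(2/\cos\varphi).$$
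By Eq.~(\ref{key}), the other factors in Eq.~(\ref{a}) obey the same bound. So $I(r)=\frac\pi2\ln|a(r)|+O(1)$, where $a(r)$ is the value at the real point $\kappa=r$.

Keep $k_2$ fixed. Its value affects the means only by $O(1/\ell)$, so we may take $k_2=k_0$. Equation (\ref{jensen}) now gives
\begin{equation}\label{tau}
\tau=\frac{\ln|a(k_1)|}{2\ell}+O(1/\ell).
\end{equation}
We bound $|a|$ from both sides.

For the upper bound, use the first form of Eq.~(\ref{a}) and Eq.~(\ref{key}):
$$|a(r)|\le\frac CR\left[\rho^<_-(R)\rho^>_+(R)+\rho^<_+(R)\rho^>_-(R)\right].$$
The subscripts indicate the initial data $\theta_0=0$ and $\theta_0=\pi/2$. Keeping the larger product and using Eq.~(\ref{growth}), we find
\begin{equation}\label{upper}
\tau\le\tfrac12(\nu^<+\nu^>)+O(1/\ell),
\end{equation}
where $\nu^<$ and $\nu^>$ are the exponents of the two solutions in that product.

For the lower bound, use Eq.~(\ref{asin}). As $E$ increases to $\mu$, the angles $\Phi^{\gtrless}$ decrease to finite limits $\Phi_*^{\gtrless}$. Near the threshold,
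\begin{equation}\label{angles}
|\sin(\Phi^<+\Phi^>)|\ge c\,\big|\sin(\Phi^<-\Phi^<_*)\sin(\Phi^>-\Phi^>_*)\big|^{1/2}.
\end{equation}
Indeed, if $\Phi_*^<+\Phi_*^>\notin\pi\mathbb Z$, the left-hand side is bounded away from zero. Otherwise it is the sine of the sum of the two small positive numbers $\Phi^{\gtrless}-\Phi_*^{\gtrless}$, and the inequality of the arithmetic and geometric means applies.

On either half line, $zA_{\theta_0}=|f(0)|\sin(\Phi-\theta_0)$. By Eqs.~(\ref{key}) and (\ref{two}),
$$|f(0)|^2|\sin(\Phi-\Phi_*)|\ge|zA_{\Phi_*}|\,|zA_{\Phi_*+\pi/2}|\ge cr^2R=cr .$$
With Eqs.~(\ref{asin}) and (\ref{angles}) this gives $|a(r)|\ge c$. Thus $\tau\ge-C/\ell$.

The same two bounds hold for $\tilde\tau$, with exponents $\tilde\nu^<$ and $\tilde\nu^>$. Equation (\ref{var}) applies to any pair of threshold solutions, and only finitely many pairs occur here. So each of the vectors $(\nu^<,\tilde\nu^<)$ and $(\nu^>,\tilde\nu^>)$ has length at most $1/\sqrt2+O(1/\ell)$. The triangle inequality gives Eq.~(\ref{quarter}). At a limit point both $\tau$ and $\tilde\tau$ lie in $[0,1)$, and Eq.~(\ref{count}) completes the proof of (B).

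\section{Discussions}

{\it 1. The boundary of the disc.} Let $V$ be symmetric, and suppose that both means converge as $k_1\to0$. If the limits are multiples of $\pi/2$, Eqs.~(\ref{exact}) and (\ref{var}) leave only the four possibilities $\nu,\tilde\nu\to\pm\frac12$. In each case
$$\bar\eta_p(\mu)+p\frac\pi2\sin^2\bar\eta_p(\mu)\to\pi N_p,\qquad\bar\eta_p(-\mu)-p\frac\pi2\sin^2\bar\eta_p(-\mu)\to\pi\tilde N_p .$$
These are relations for the separate thresholds of the kind found in Ref.~\cite{CD}, and their sum is Eq.~(\ref{lin}). For cutoff potentials the threshold phases are multiples of $\pi/2$ \cite{Lin}, so the earlier theorem is recovered. A symmetric cutoff potential without half-bound states has $\tau,\tilde\tau\to\frac12$. Hence the constant in Eq.~(\ref{quarter}) cannot be lowered.

Conversely, a limit on the boundary restricts the potential. Let $W(x)=\int_x^\infty V\,dx'$. Integration of Eq.~(\ref{ab}) gives $2\mu W=2\mu\alpha+\int_x^\infty h^2dx'$. Put $s=\nu+\frac12$ and $d=y-\nu$, so that $h=(s+d)/x$. Then
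$$2\mu W-\frac{\nu^2-\frac14}x=-\frac dx+\int_x^\infty\frac{2sd+d^2}{x'^2}\,dx'+O(|\alpha|^3).$$
Integrate the modulus over $[X,Y]$, and interchange the order in the double integral. By Eq.~(\ref{S}), the region $x'>Y$ contributes $O(1)$. The Schwarz inequality and the boundedness of $\Delta$ then give, for $\ell\ge1$,
\begin{equation}\label{rigid}
\frac1\ell\int_X^Y\left|2\mu W-\frac{\nu^2-\frac14}x\right|dx\le C\left(\sqrt\Delta+\frac1\ell\right).
\end{equation}
If the means tend to a boundary point, then $\Delta\to0$ by Eq.~(\ref{main}). Thus $2\mu xW$ tends in logarithmic mean to the limit of $\nu^2-\frac14$. In particular, the threshold phases of a given parity can both be multiples of $\pi/2$ only if
$$\int_1^Y|W|\,dx=o(\ln Y).$$

\medskip
{\it 2. Every point of the disc occurs.} Fix $p$ and numbers $\nu_0,\tilde\nu_0$ with $\nu_0^2+\tilde\nu_0^2\le\frac12$. We construct a symmetric potential obeying (\ref{hyp}) for which $(\nu,\tilde\nu)\to(\nu_0,\tilde\nu_0)$.

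Write $\alpha=(\gamma-\sigma)/2$ and $\beta=(\gamma+\sigma)/2$. Both angle equations (\ref{ab}) hold, with $V$ defined as $2\mu\sin^2\alpha-\alpha'$, provided that
\begin{equation}\label{sig}
\sigma'=-2\mu(1-\cos\gamma\cos\sigma).
\end{equation}
For the functions $\chi$ chosen below and $x\ge x_1$, with $x_1$ large, Eq.~(\ref{sig}) is solved by the small angles
\begin{equation}\label{family}
\cot\frac\sigma2=2\mu\int_0^x(1+\chi^2)\,dx',\qquad\sin\frac\gamma2=\frac{\chi\sin(\sigma/2)}{\sqrt{\cos\sigma}} .
\end{equation}
Indeed, both sides of Eq.~(\ref{sig}) then equal $-4\mu(1+\chi^2)\sin^2(\sigma/2)$.

Put $s=\nu_0+\frac12$ and $\tilde s=\tilde\nu_0+\frac12$, so that $s^2+\tilde s^2\le s+\tilde s$. If $(s,\tilde s)\ne(0,0)$, define
$$K=\frac2{s+\tilde s},\qquad b_0=\frac{\tilde s-s}{s+\tilde s}.$$
The inequality for $s,\tilde s$ says that $K\ge1+b_0^2$. So $K=1+b_0^2+b_1^2/2$ for some real $b_1$. Take $\chi=b_0+b_1\sin\sqrt x$. The integral in Eq.~(\ref{family}) is $Kx+O(\sqrt x)$, and therefore
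$$V=O(x^{-3/2}),\qquad h=\frac{1-\chi}{Kx}+O(x^{-3/2}),\qquad\tilde h=\frac{1+\chi}{Kx}+O(x^{-3/2}).$$
The means of $xh$ and $x\tilde h$ tend to $(1-b_0)/K=s$ and $(1+b_0)/K=\tilde s$, as required. If $s=\tilde s=0$, take $\chi=x^{1/4}$. Then $V$, $h$ and $\tilde h$ are all integrable, and both means tend to zero.

It remains to meet the initial condition, $\theta_0=0$ or $\pi/2$. On $\sigma(x_1)\le\sigma\le\pi/2$, let $\gamma$ be the linear function of $\sigma$ that joins $\gamma(x_1)$ to $2\theta_0+\pi/2$. Solve Eq.~(\ref{sig}) backwards from $x_1$. Its right-hand side is negative and bounded away from zero, so $\sigma$ reaches $\pi/2$ after a finite distance. At that point $\alpha=\theta_0$ and $\beta=\theta_0+\pi/2$, which are the conditions for parity $p$ at both thresholds. Move the origin there, which does not affect the limits of the means, and extend $V$ evenly. The angles are bounded, so the criterion of Sec.~III shows that (\ref{hyp}) holds.

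By Eq.~(\ref{exact}), the constants in Eqs.~(\ref{disc}) and (\ref{defect}) are thus optimal. For $(\nu_0,\tilde\nu_0)=(1/\sqrt2,0)$, the left-hand side of Eq.~(\ref{lin}), evaluated on the limits of the means, is at most
$$n_p\pi-\frac\pi{2\sqrt2}+\frac\pi4<n_p\pi .$$
Equation (\ref{lin}) is therefore false for this potential. Here $b_1=0$, and the tail is of the inverse-square type for which corrections were already known \cite{Ma}. The interior points come from oscillating tails.

\medskip
{\it 3. The average is necessary.} We construct a symmetric potential obeying (\ref{hyp}) for which $\eta_+(E_k)$ is unbounded as $k\to0$. It uses resonant oscillations in the manner of von Neumann and Wigner \cite{vNW}.

For the even solution at $E=E_k$, write $(u,v/\zeta)$ as a positive multiple of $(\cos\vartheta,\sin\vartheta)$, with $\vartheta(0)=0$. Then $|\vartheta-\theta|<\pi/2$, and
\begin{equation}\label{vt}
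\vartheta'=k-\frac Vk(E_k+\mu\cos2\vartheta),\qquad\eta_+(E_k)=\lim_{x\to\infty}(\vartheta-kx).
\end{equation}
For $k\le\mu$ the bracket is at most $3\mu$ in modulus. On $x\ge0$ the potential will vanish outside intervals $[X_j,Y_j]$, $j\ge1$. Put $Y_0=1$, $q_0=\mu$ and $\lambda=1/(48\mu)$.

Suppose that $V$ has been defined up to $Y_{j-1}$. By Eq.~(\ref{pruf}) there is a $B_j$ such that $|\vartheta-kx|\le B_j$ at $x=Y_{j-1}$, for all $k\le\mu$. Set $T_j=96(B_j+j+2)$. Choose $X_j\ge2Y_{j-1}$ so large that $q_j=1/X_j$ satisfies
$$q_j\le q_{j-1},\qquad\lambda q_jT_j\le\frac{2^{-j}q_{j-1}}{3\mu}.$$
Put $Y_j=e^{T_j}X_j$. On $[X_j,Y_j]$ define
$$V=-\frac{\lambda q_j}x\cos2\vartheta,$$
where $\vartheta$ solves the equation obtained by inserting this expression in Eq.~(\ref{vt}) with $k=q_j$. This interval contributes at most $\lambda q_jT_j$ to $\int|V|$, so $V$ is integrable.

On the same interval $|\vartheta'-q_j|\le1/(2x)$. For $l=2,4$ we have
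$$q_j\cos l\vartheta=(\sin l\vartheta)'/l+(q_j-\vartheta')\cos l\vartheta,$$
and integration by parts gives
\begin{equation}\label{osc}
\left|\int_x^{Y_j}\frac{q_j\cos l\vartheta}{x'}\,dx'\right|\le\frac2x,\qquad X_j\le x\le Y_j .
\end{equation}
Hence $\vartheta-q_jx$ increases across the interval by
$$\lambda\int_{X_j}^{Y_j}\left(E_{q_j}\cos2\vartheta+\frac\mu2+\frac\mu2\cos4\vartheta\right)\frac{dx}x\ge\frac{T_j}{96}-1 .$$
All later intervals together change it by at most 1. Therefore $\eta_+(E_{q_j})\ge j$.

Equation (\ref{osc}) and $X_{j+1}\ge2X_j$ also give $|W|\le6\lambda/x=1/(8\mu x)$. The function $\xi=\alpha-W$ satisfies $\xi'=2\mu\sin^2(\xi+W)$. As in Hille's nonoscillation criterion \cite{Hil}, $-1/(8\mu x)$ is a supersolution of this equation for $x\ge1$. So $\alpha$ is bounded above. The same argument for $-V$ shows that $\beta$ is bounded below. The number of bound states is thus finite, although the phase shift is unbounded.

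\medskip
{\it 4. Summary.} For every integrable electrostatic potential with finitely many bound states, the logarithmic means of the threshold phases determine how many there are, with no information about the tail. For symmetric potentials the rule is Eq.~(\ref{round}), and the disc (\ref{disc}) is exactly the set of possible limits. For asymmetric potentials the rule follows from Eq.~(\ref{quarter}). There the radius is optimal, but we have not shown that every point of the quarter disc occurs. The finiteness of the number of bound states has been assumed throughout, and we leave open whether it can itself be inferred from the phase shifts.

\end{document}
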